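\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Em}{\mathbb E_m}
\newcommand{\FC}{\mathcal F\mathcal C_b^1}
\newcommand{\Ld}{L^2_\gamma(X)}
\newcommand{\Hu}{H^1_\gamma(X)}
\newcommand{\dive}{\operatorname{div}_\gamma}
\newcommand{\dg}{\,d\gamma}

\begin{document}
\title{\Large Projection and convexity for variational problems in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Chambolle, Goldman and Novaga on the convexity of minimizers in the Gauss and in the Wiener space. We show directly, by means of Pr\'ekopa's theorem, that the $L^2$ projection onto convex functions does not increase any convex integral functional of the gradient. The proof uses no maximum principle and no regularity theory.
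\end{abstract}

\section{Introduction}

\noindent This note is concerned with the problem
\begin{equation}\label{prob}
\min_{u\in\Ld}\ J(u):=\int_X F(D_\gamma u)+\frac12\int_X(u-g)^2\dg,
\end{equation}
where $(X,\gamma)$ is a Wiener space and $F$ is a proper lower semicontinuous (l.s.c.) convex function on its Cameron--Martin space. Chambolle, Goldman and Novaga \cite[Theorems 4.1 and 5.1]{CGN} proved that the minimizer is convex whenever $g$ is. From the case of the total variation they deduced the convexity of solutions of the prescribed curvature problem
\begin{equation}\label{geom}
\min_{\gamma(E)=a}\ P_\gamma(E)+\int_E g\dg
\end{equation}
for volumes $a$ above a threshold, in line with earlier results of Alter, Caselles and Chambolle \cite{ACC} and of Caselles, Miranda and Novaga \cite{CMN}.

The proof in \cite{CGN} starts in $\R^m$ with regularized $F$ and $g$. A convex viscosity solution of the Euler--Lagrange equation is built from an obstacle problem and the convex envelope theorem of Alvarez, Lasry and Lions \cite{ALL}, and a $C^{1,1}$ regularity theorem identifies it with the minimizer. The general case is then reached through four limits of variational problems, with the help of a representation and a relaxation theorem. Goldman \cite{Gol} gave another proof in $\R^m$ for the total variation and the Dirichlet energy. It combines Korevaar's maximum principle \cite{Kor} with interior regularity and the regularity theory of a geometric obstacle problem.

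We argue by exhibiting a convex competitor. Let $\pi$ be the metric projection of $\Ld$ onto the cone of convex functions. We shall prove that
\begin{equation}\label{key}
\int_X F(D_\gamma \pi u)\le\int_X F(D_\gamma u)\qquad\forall u\in\Ld.
\end{equation}
Since $\pi$ is a contraction and $\pi g=g$, this gives $J(\pi u)\le J(u)$, and the unique minimizer must be convex (Theorem \ref{main}). To obtain \eqref{key}, we replace $F(\nabla u)$ by a difference quotient of the Hopf--Lax formula, and the minimum in this formula by an integral of exponentials. The resulting inequality follows from Jensen's inequality and Pr\'ekopa's theorem. The Gaussian measure enters this step through one property: the ratio $\gamma(y+z)/\gamma(y)$ of its densities is log-affine in $y$.

The equivalence between an inequality such as \eqref{key} and the invariance of a convex set under resolvents is classical, see Brezis \cite[Proposition 4.5]{Bre} and Barth\'elemy \cite{Bar}. The use of Pr\'ekopa's theorem together with the log-convexity of sums of log-convex functions is inspired by the entropic proof of Caffarelli's contraction theorem due to Fathi, Gozlan and Prod'homme \cite{FGP}. The duality and smoothing arguments of Section \ref{secinf} are standard, and versions of them appear in \cite{AMMP,CGN}. What we believe to be new is the direct proof of \eqref{key}. No result of \cite{CGN} is used.

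Section \ref{secnot} fixes the notation. Section \ref{sechl} contains the main estimate, from which we derive \eqref{key} for smooth functions on $\R^m$ in Section \ref{secfin}. In Section \ref{secinf} we pass to the Wiener space and treat \eqref{prob} and \eqref{geom}.

\section{Notation and preliminary results}\label{secnot}

\noindent We refer to \cite{Bog} for the facts on Gaussian measures recalled here. Let $X$ be a separable Banach space, possibly of finite dimension, with a non-degenerate centered Gaussian measure $\gamma$. Its Cameron--Martin space is $(H,[\cdot,\cdot]_H)$, and $\hat h\in\Ld$ is the measurable linear functional associated with $h\in H$. We fix an orthonormal basis $(e_i)$ of $H$ with $\hat e_i\in X^*$ and put $\Pi_m=(\hat e_1,\dots,\hat e_m)$. The conditional expectation $\Em$ given $\Pi_m$ is obtained by integrating out the other variables, and $\Em u\to u$ in $\Ld$.

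The space $\FC(X)$ consists of the $C^1$ functions of finitely many elements of $X^*$ which are bounded together with their derivatives, and $\FC(X,H)$ is spanned by their products with vectors of $H$. The functions $w\circ\Pi_m$, with $m\ge1$ and $w\in C^1_b(\R^m)$, are dense in the Sobolev space $\Hu$. For $u\in\Hu$ and $\Phi\in\FC(X,H)$ one has $\int_X u\dive\Phi\dg=-\int_X[\nabla_Hu,\Phi]_H\dg$.

The Ornstein--Uhlenbeck semigroup
\[
T_tu(x)=\int_Xu\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\dg(y)
\]
is strongly continuous on $\Ld$ and preserves integrals. For $t>0$ it maps $\Ld$ into $\Hu$ and $\FC(X,H)$ into itself, and
\begin{equation}\label{OU}
\int_XT_tu\,\dive\Phi\dg=e^{-t}\int_Xu\,\dive T_t\Phi\dg .
\end{equation}

Let $F:H\to\R\cup\{+\infty\}$ be proper, l.s.c.\ and convex, with conjugate $F^*$. As in \cite[Section 3]{CGN}, the first term of \eqref{prob} is defined for $u\in\Ld$ by
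\[
\int_XF(D_\gamma u)=\cE(u):=\sup_{\Phi\in\FC(X,H)}L_\Phi(u),\qquad
L_\Phi(u):=\int_X\big(-u\dive\Phi-F^*(\Phi)\big)\dg.
\]
The supremum may be restricted to the fields with $\int_XF^*(\Phi)\dg<\infty$, which include some constant fields. For these $L_\Phi$ is affine and continuous on $\Ld$. Thus $\cE$ is convex and l.s.c., and it is proper because $\cE(\hat q)\le F(q)$ for $q\in H$. Consequently $J$ has exactly one minimizer.

Let $K$ be the set of elements of $\Ld$ having a measurable representative $X\to[-\infty,+\infty]$ which is convex, that is, has a convex epigraph (see Remark \ref{proper} about the value $-\infty$). This is a convex cone. It is closed, since the pointwise upper limit of a sequence of convex functions is convex. In $\R^m$, a convex function which is finite a.e.\ is finite everywhere. Partial integration preserves convexity, so $\Em K\subset K$. Hence $K$ is also the closure of the set of convex cylindrical functions, which is the notion of convexity used in \cite{CGN}; see also \cite{FU}.

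The projection $\pi$ onto $K$ is $1$-Lipschitz, positively homogeneous, and satisfies
\begin{equation}\label{VI}
\int_X(u-\pi u)(w-\pi u)\dg\le0\qquad\forall w\in K.
\end{equation}
If $u=\Em u$, then $\Em\pi u\in K$ is at least as close to $u$ as $\pi u$ is, so the two coincide. Using the same letter for the projection in the standard Gauss space $\R^m$, we thus have
\begin{equation}\label{cyl}
\pi(w\circ\Pi_m)=(\pi w)\circ\Pi_m .
\end{equation}

We shall need the following case of Pr\'ekopa's theorem on marginals of log-concave functions.

\begin{thm}[\cite{Pre}]\label{prekopa}
If $W:\R^m\times\R^m\to\R$ is convex and $B\subset\R^m$ is a ball, then $x\mapsto-\log\int_Be^{-W(x,z)}dz$ is convex.
\end{thm}

\section{Projection and inf-convolution}\label{sechl}

\noindent In this section and the next, $\gamma$ is the standard Gaussian measure on $\R^m$, and
\[
u\in C^1_b(\R^m),\qquad v:=\pi u,\qquad r:=u-v.
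\]
The choices $w=v\pm1$ in \eqref{VI} give $\int r\dg=0$. A less obvious choice gives the following.

\begin{lemma}\label{lem}
If $\phi:\R^m\to\R$ is convex and $re^{\phi-v}\in L^1_\gamma$, then $\int re^{\phi-v}\dg\le0$.
\end{lemma}

\begin{proof}
The function $\phi$ is an increasing limit of maxima of finitely many affine functions, so by dominated convergence we may assume that $\phi\in L^2_\gamma$. For $s>0$, the function $w_s=\log(e^v+se^\phi)$ is in $L^2_\gamma$ and is convex by H\"older's inequality. By \eqref{VI},
\[
0\ge\int r\,\frac{w_s-v}{s}\dg=\int r\,\frac{\log(1+se^{\phi-v})}{s}\dg .
\]
The last quotient lies between $0$ and $e^{\phi-v}$, and tends to $e^{\phi-v}$ as $s\to0$.
\end{proof}

\begin{prop}\label{hopflax}
Let $B$ be a closed ball centered at the origin and let $c:\R^m\to\R$ be convex. Set $Qw(x):=\min_{z\in B}\{w(x-z)+c(z)\}$ for continuous $w$. Then $Qu$ and $Qv$ are integrable and
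\[
\int Qu\dg\le\int Qv\dg .
\]
\end{prop}

\begin{proof}
We first check that $M(x):=\max_{z\in B}|v(x-z)|$ is in $L^1_\gamma$. Take finitely many points $z_j$ whose convex hull contains $B$, and let $b(x)=\max_jv(x+z_j)$. By convexity, $2v(x)-b(x)\le v(x-z)\le b(x)$ for $z\in B$. Translates of functions in $L^2_\gamma$ are in $L^1_\gamma$ by the Cauchy--Schwarz inequality, so $b$ and $M$ are integrable. This bound justifies the uses of Fubini's theorem and dominated convergence below.

\smallskip
\noindent\textit{Step 1.} Let $dz$ be Lebesgue measure on $B$, normalized to have mass one, and put
\[
Sw(x):=-\log\int_Be^{-w(x-z)-c(z)}dz,\qquad k(x,z):=e^{Sv(x)-v(x-z)-c(z)} .
\]
Since $k(x,\cdot)$ is a probability density on $B$, Jensen's inequality gives
\[
Su(x)-Sv(x)=-\log\int_Be^{-r(x-z)}k(x,z)\,dz\le\int_Br(x-z)\,k(x,z)\,dz .
\]
We integrate in $x$ and, for fixed $z$, change variables to $y=x-z$. This yields
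\[
\int(Su-Sv)\dg\le\int_B\left(\int r(y)\,e^{\phi_z(y)-v(y)}\dg(y)\right)dz,
\]
where
\[
\phi_z(y):=Sv(y+z)-c(z)-y\cdot z-\tfrac12|z|^2 .
\]
By Theorem \ref{prekopa}, $Sv$ is convex, and therefore so is $\phi_z$. By Lemma \ref{lem}, the inner integral is nonpositive for a.e.\ $z$. Hence $\int Su\dg\le\int Sv\dg$.

\smallskip
\noindent\textit{Step 2.} Apply Step 1 to $Nu$, $Nv=\pi(Nu)$ and $Nc$, and divide by $N$:
\[
\int-\log\big\|e^{-u(x-\cdot)-c}\big\|_{L^N(B)}\dg(x)\le
\int-\log\big\|e^{-v(x-\cdot)-c}\big\|_{L^N(B)}\dg(x).
\]
As $N\to\infty$ the $L^N$ norms tend to the maximum norms, so the integrands tend to $Qu(x)$ and $Qv(x)$. They are dominated by $\sup|u|+M(x)+\max_B|c|$, and the claim follows.
\end{proof}

\section{The finite dimensional case}\label{secfin}

\noindent We now let the ball shrink to a point.

\begin{thm}\label{finite}
Let $u\in C^1_b(\R^m)$ and $v=\pi u$. For every convex $G:\R^m\to\R$,
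\[
\int G(\nabla v)\dg\le\int G(\nabla u)\dg .
\]
In particular $v\in H^1_\gamma(\R^m)$.
\end{thm}

\begin{proof}
Adding $\varepsilon|p|^2$ to $G(p)$ and letting $\varepsilon\to0$ at the end, we may assume that $G^*$ is finite everywhere. For $t>0$ let
\[
Q_tw(x):=\min_{|z|\le\sqrt t}\big\{w(x-z)+tG^*(z/t)\big\}.
\]
By Proposition \ref{hopflax} and the equality $\int u\dg=\int v\dg$,
\begin{equation}\label{quot}
\int\frac{v-Q_tv}{t}\dg\le\int\frac{u-Q_tu}{t}\dg .
\end{equation}
The mean value theorem and the inequality $z\cdot p-tG^*(z/t)\le tG(p)$ show that
\[
\frac{u(x)-Q_tu(x)}{t}\le\max_{|y-x|\le\sqrt t}G(\nabla u(y)),
\]
and this bound converges boundedly to $G(\nabla u(x))$ as $t\to0$.

The integrand on the left of \eqref{quot} is at least $-G^*(0)$, as one sees by taking $z=0$. For any $h\in\R^m$, the choice $z=th$ is admissible when $t$ is small. So at every point where the convex function $v$ is differentiable, hence a.e.,
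\[
\liminf_{t\to0}\frac{v(x)-Q_tv(x)}{t}\ge\sup_{h\in\R^m}\big\{h\cdot\nabla v(x)-G^*(h)\big\}=G(\nabla v(x)).
\]
Fatou's lemma gives the inequality. The last assertion is the case $G(p)=|p|^2$.
\end{proof}

\section{The infinite dimensional case}\label{secinf}

\noindent Theorem \ref{finite} does not involve the dimension, and it extends to $X$ by density.

\begin{thm}\label{main}
Let $F:H\to\R\cup\{+\infty\}$ be proper, l.s.c.\ and convex. Then $\cE(\pi u)\le\cE(u)$ for all $u\in\Ld$. If $g\in\Ld$ is convex, the minimizer of \eqref{prob} is convex.
\end{thm}

\begin{proof}
Fix $\Phi\in\FC(X,H)$ with $\int_XF^*(\Phi)\dg<\infty$. Let $R=\sup_X|\Phi|_H$ and
\[
G(p):=\sup_{|h|_H\le R}\big\{[h,p]_H-F^*(h)\big\}.
\]
The function $G$ is finite, convex and $R$-Lipschitz on $H$.

\smallskip
\noindent\textit{Step 1. For $w\in\Hu$ we have $L_\Phi(\pi w)\le\int_XG(\nabla_Hw)\dg$.}

Both sides are continuous on $\Hu$, so we may assume that $w$ is a $C^1_b$ function of $\Pi_m$. We integrate by parts, and then use \eqref{cyl} and Theorem \ref{finite} for the restriction of $G$ to the span of $e_1,\dots,e_m$:
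\[
L_\Phi(\pi w)=\int_X\big([\Phi,\nabla_H\pi w]_H-F^*(\Phi)\big)\dg\le\int_XG(\nabla_H\pi w)\dg\le\int_XG(\nabla_Hw)\dg .
\]

\noindent\textit{Step 2. For $w\in\Hu$ we have $\int_XG(\nabla_Hw)\dg\le\cE(w)$.}

By separability of $H\times\R$ there are $h_i\in H$ with $F^*(h_i)<\infty$ such that $G(\nabla_Hw)=\sup_if_i$, where $f_i:=[h_i,\nabla_Hw]_H-F^*(h_i)$. Let $\theta_1,\dots,\theta_n\in\FC(X)$ be nonnegative with sum one, and let $\Psi=\sum_i\theta_ih_i$. By convexity of $F^*$,
\[
\int_X\sum_{i=1}^n\theta_if_i\dg\le L_\Psi(w)\le\cE(w).
\]
The resulting bound extends to measurable nonnegative $\theta_i$ with sum one, since these are $L^2_\gamma$ limits of the admissible functions $T_t\Em\theta_i$. Selecting at each point the largest $f_i$, we obtain $\int_X\max_{i\le n}f_i\dg\le\cE(w)$. The claim follows by monotone convergence.

\smallskip
\noindent\textit{Step 3. Conclusion.}

Let $u\in\Ld$ and $u_t:=e^tT_tu\in\Hu$. For $\Psi\in\FC(X,H)$, Jensen's inequality gives $\int_XF^*(T_t\Psi)\dg\le\int_XF^*(\Psi)\dg$. Together with \eqref{OU} this shows that $L_\Psi(u_t)\le L_{T_t\Psi}(u)$, whence $\cE(u_t)\le\cE(u)$. By Steps 1 and 2,
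\[
L_\Phi(\pi u)=\lim_{t\to0}L_\Phi(\pi u_t)\le\cE(u).
\]
As $\Phi$ was arbitrary, $\cE(\pi u)\le\cE(u)$.

Finally, if $g\in K$, then $\|\pi u-g\|_{L^2_\gamma}=\|\pi u-\pi g\|_{L^2_\gamma}\le\|u-g\|_{L^2_\gamma}$, so that $J(\pi u)\le J(u)$. By uniqueness, the minimizer satisfies $u=\pi u\in K$.
\end{proof}

\begin{remark}\label{proper}
In infinite dimension, the value $-\infty$ has to be allowed on a null set for $K$ to be closed. For instance $\sum_i(\hat e_i^2-1)/i$ is even and essentially unbounded below, so each of its convex representatives equals $-\infty$ at the origin. Nevertheless, Theorem \ref{main} also holds if convex functions are required to take values in $\R\cup\{+\infty\}$.

Indeed, let $g$ be such a function. From $g(x)+g(-x)\ge2g(0)$ we get $\Em g(0)\ge g(0)$, so $\Em g\ge g(0)+\hat k_m$ for a subgradient $k_m\in H$ of $\Em g$ at $0$. The positive part of $\hat k_m$ has norm $|k_m|_H/\sqrt2$. Hence $(k_m)$ is bounded, and $g\ge g(0)+\hat k$ a.e.\ for a weak limit point $k$. Let $q$ minimize $F+\frac12|\cdot-k|_H^2$, so that $\xi:=k-q\in\partial F(q)$. Subtracting $[\xi,\cdot]_H$ from $F$ and $\hat\xi$ from $g$ changes $J$ by a constant. We may thus assume that $F$ is minimal at $q$ and that $g\ge\ell$ a.e., where $\ell-\hat q$ is constant.

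Then $G\ge-F^*(0)=F(q)\ge G(q)$, so replacing $w$ by $\max(w,\ell)$ does not increase $\int_XG(\nabla_Hw)\dg$. The proof above therefore applies with the contraction $w\mapsto\max(w,\ell)$ in place of $\pi$, and the minimizer satisfies $u=\max(u,\ell)$ a.e. Choosing $\ell$ affine on a subspace of full measure and $+\infty$ elsewhere, we obtain a convex representative of $u$ with values in $\R\cup\{+\infty\}$.
\end{remark}

\noindent For completeness we deduce the geometric statement \cite[Theorem 5.6]{CGN}, by the usual level set argument \cite{ACC,CMN}. (The volume term is printed with a minus sign in the introduction of \cite{CGN}; the problem treated in the proof there is \eqref{geom}.) From now on $F=|\cdot|_H$, so that $\cE$ is the total variation and $P_\gamma(E)=\cE(\chi_E)$. We use the coarea formula $\cE(u)=\int_\R P_\gamma(\{u<t\})\,dt$ \cite{AMMP} and the log-concavity of Gaussian measures \cite{Bor}.

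\begin{thm}
Let $g\in\Ld$ be convex and let $u$ be the minimizer of \eqref{prob} with $F=|\cdot|_H$. Set $\bar\lambda=\inf\{\lambda:\gamma(u\le\lambda)>0\}$ and $\bar a=\gamma(u\le\bar\lambda)$. For every $a\in(\bar a,1]$, problem \eqref{geom} has a unique solution up to null sets, and this solution is convex.
\end{thm}

\begin{proof}
By minimality, $f:=g-u$ is a subgradient of $\cE$ at $u$. Since $\cE$ is one-homogeneous, $\cE(w)\ge\int_Xfw\dg$ for all $w\in\Ld$, with equality for $w=u$. Taking $w$ constant and $w=-\chi_E$, we find
\[
\int_Xf\dg=0,\qquad D(E):=P_\gamma(E)+\int_Ef\dg\ge0 .
\]
The coarea formula and Fubini's theorem give
\[
\int_\R D(\{u<t\})\,dt=\cE(u)-\int_Xfu\dg=0 .
\]
Thus $D(\{u<t\})=0$ for a.e.\ $t$. Approximating $t$ from below and using lower semicontinuity, we get this for every $t$.

The case $a=1$ is trivial, so let $a<1$. By Theorem \ref{main}, $u$ is convex. Hence $t\mapsto\gamma(u\le t)$ is log-concave, and so continuous on $(\bar\lambda,+\infty)$. There is therefore $\lambda$ with $\gamma(u<\lambda)=\gamma(u\le\lambda)=a$. Whenever $\gamma(E)=a$,
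\[
P_\gamma(E)+\int_Eg\dg=D(E)+\int_E(u-\lambda)\dg+\lambda a .
\]
The convex set $\{u<\lambda\}$ minimizes the first two terms on the right, and up to null sets it is the only minimizer of the second.
\end{proof}

\end{document}
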